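\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Transience Theorem for Random Walks under Strong Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a random walk in $\R^d$ with strictly stationary, strongly mixing increments is transient whenever it is genuinely at least three-dimensional. No mixing rate, moment condition or Markov structure is required. Consequently, every recurrent walk of this type differs from a planar walk by a coboundary, and P\'olya's dichotomy holds for every strongly mixing sequence that satisfies the central limit theorem. The expected number of returns can be infinite in this setting, so our proof works with the medians of occupation times and compares them across spatial scales. It also bounds the total time spent in a large ball, and it yields transience in dimensions one and two for heavy-tailed increments below the critical stable index.
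\end{abstract}

\section{Introduction}

Whether a random walk returns to its starting point is a classical question, and many authors have studied it beyond the independent case. P\'olya \cite{Polya} showed that the simple random walk is recurrent in dimensions one and two and transient in all higher dimensions. Chung and Fuchs \cite{ChungFuchs} proved that every genuinely three-dimensional walk with independent, identically distributed increments is transient. Berbee \cite{Berbee79,Berbee81} and Schmidt \cite{Schmidt77} developed the general theory for stationary increments. In that generality, the recurrent half of P\'olya's theorem is well understood. In dimension one, recurrence follows from a zero mean, see Atkinson \cite{Atkinson}, or from a weak law of large numbers with limit zero, see Dekking \cite{Dekking} and Schmidt \cite{Schmidt84}. Conze \cite{Conze} and Schmidt \cite{Schmidt98} showed that in dimension two the central limit theorem suffices.

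The transient half has required much more structure. The results known to us for dependent increments establish $\sum_n\Pb(|S_n|\le 1)<\infty$ for the partial sums $S_n$ by means of a local limit theorem or a spectral estimate. Guivarc'h and Hardy \cite{GH}, Guivarc'h \cite{Guivarch} and Aaronson and Denker \cite{AD} provide such estimates for Markov chains and Gibbs--Markov systems; see Hafouta, Pathirana and Williams \cite{HPW} for recent work on inhomogeneous chains. For general strongly mixing sequences, Bradley \cite{Bradley94} proved that the partial sums either stay tight after centering or have concentration functions tending to zero. Berry--Esseen bounds such as that of Tikhomirov \cite{Tikhomirov} give a rate for the latter convergence, but not a summable one. These results leave open whether strong mixing forces transience in dimension three.

We show that it does. Let $(X_i)_{i\in\Z}$ be a strictly stationary, strongly mixing sequence in $\R^d$, and define the walk by
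\begin{equation}\label{eq:walk}
S_0=0,\qquad S_n-S_{n-1}=X_n\quad (n\in\Z).
\end{equation}
We prove that $|S_n|\to\infty$ almost surely as soon as three independent directions are non-degenerate, in the sense that no nontrivial linear combination of the corresponding coordinates of $S_n$ stays tight after centering. Nothing else is assumed. The bound three cannot be lowered, and strong mixing cannot be replaced by triviality of the tail $\sigma$-field.

The series above may diverge under our assumptions, so it cannot be the basis of a proof. Moreover, each separation of two blocks of increments costs an error, and without a mixing rate these errors are not summable over the scales of the walk. We therefore study the \emph{median} of the time spent in a box around the current position. The times spent there in the past and in the future are comparable by stationarity, and they are almost independent by mixing. Hence a bound that holds with probability $1/2$ also holds, up to a constant factor, with probability close to one. This removes the error at each scale before we pass to the next one.

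Section~\ref{sec:main} contains the definitions and the main results. Section~\ref{sec:outline} states the intermediate results and derives the main theorem from them. Section~\ref{sec:ext} treats heavy tails and the range of the walk, and discusses the limits of the theorem. The remaining proofs, and the results that we quote, are collected in the appendix.

\section{Main Results}\label{sec:main}

\subsection{Basic Definitions and Assumptions}

Throughout, $(X_i)_{i\in\Z}$ is a strictly stationary sequence in $\R^d$, realized on its sequence space with shift $\theta$, and $(S_n)$ is given by \eqref{eq:walk}. We assume that the sequence is strongly mixing in the sense of Rosenblatt \cite{Rosenblatt}.

\begin{definition}
The sequence $(X_i)_{i\in\Z}$ is \emph{strongly mixing} if
\[
\alpha(k):=\sup\bigl\{|\Pb(E\cap F)-\Pb(E)\Pb(F)|:\ E\in\sigma(X_i,i\le0),\ F\in\sigma(X_i,i\ge k)\bigr\}\longrightarrow0
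\]
as $k\to\infty$.
\end{definition}

Such a sequence is ergodic. The walk is then either \emph{transient}, meaning that $|S_n|\to\infty$ almost surely, or \emph{recurrent}, meaning that $\liminf_{n\to\infty}|S_n|=0$ almost surely; see Appendix~\ref{app:aux}.

The dimension of the support of $X_1$ is not the right notion of dimension for dependent increments. For instance, a coordinate of the form $G_n-G_{n-1}$, with $(G_n)$ stationary, has telescoping sums. Such directions must be disregarded.

\begin{definition}
Let $(S_n')$ be an independent copy of $(S_n)$ and put $Y_n=S_n-S_n'$. The linear space of \emph{degenerate directions} is
\[
\cD:=\bigl\{\xi\in\R^d:\ (\ip{\xi}{Y_n})_{n\ge1}\text{ is tight}\bigr\}.
\]
The \emph{dimension of the walk} is $d_*:=d-\dim\cD$.
\end{definition}

\begin{example}\label{ex:basic}
\begin{enumerate}
\item If the increments are independent, then $d_*$ is the dimension of the affine hull of the support of $X_1$.
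\item Suppose that $(S_n-b_n)/a_n$ converges in distribution, where $a_n\to\infty$. Then $d_*$ is at least the dimension of the affine hull of the support of the limit. In particular, $d_*\ge3$ if the central limit theorem holds with a covariance matrix of rank at least three.
\item Consider a stationary, aperiodic renewal process on $\Z$ whose waiting time $\tau$ satisfies $\E\tau<\infty=\E\tau^2$. Let the walk make an independent simple random walk step in $\Z^3$ at each renewal, and rest otherwise. The increments are a function of an aperiodic, positive recurrent Markov chain, so they are strongly mixing, and $d_*=3$. Nevertheless,
\[
\sum_{n\ge1}\Pb(S_n=0)\ \ge\ \frac1{\E\tau}\sum_{n\ge1}\sum_{j>n}\Pb(\tau\ge j)=\infty .
\]
\end{enumerate}
\end{example}

For $B\subset\R^d$, we write $\cL(B):=\#\{n\in\Z:S_n\in B\}$ for the total occupation time of $B$. We abbreviate $\cL(R):=\cL(\{x:|x|\le R\})$.

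\subsection{Transience and Recurrence}

Our main result gives transience together with a bound on the occupation times.

\begin{theorem}\label{thm:main}
Let $(X_i)_{i\in\Z}$ be strictly stationary and strongly mixing, with $d_*\ge3$. Then $|S_n|\to\infty$ almost surely as $|n|\to\infty$. Moreover, for every $\varepsilon>0$,
\[
\Pb\bigl(\cL(R)>R^{2+\varepsilon}\bigr)\longrightarrow0\qquad\text{as }R\to\infty .
\]
\end{theorem}

The exponent $2$ is that of the simple random walk. The theorem implies that all recurrent strongly mixing walks are essentially planar.

\begin{corollary}\label{cor:structure}
Let $(X_i)_{i\in\Z}$ be strictly stationary and strongly mixing, and suppose that the walk is recurrent. Then there are an orthogonal projection $\Pi$ of rank at most two and a random vector $G$ such that, almost surely,
\begin{equation}\label{eq:cob}
X_n=\Pi X_n+G\circ\theta^n-G\circ\theta^{n-1}\qquad(n\in\Z).
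\end{equation}
\end{corollary}

Combined with the planar theorem of Conze and Schmidt, Theorem~\ref{thm:main} decides the question of recurrence for all diffusive walks.

\begin{corollary}\label{cor:polya}
Let $(X_i)_{i\in\Z}$ be strictly stationary and strongly mixing. Suppose that $S_n/\sqrt n$ converges in distribution to a centered, possibly degenerate, normal law. Then the walk is recurrent if and only if $d_*\le2$.
\end{corollary}

\section{Outline and Main Ideas of the Proofs}\label{sec:outline}

The proof has two independent parts. The first gives a criterion for transience in terms of a family of boxes adapted to the walk. The second constructs such boxes when $d_*\ge3$. The details are in Appendix~\ref{app:proofs}.

A \emph{box} is a set $B=A[-1,1]^d$, where $A$ is an invertible matrix. For a random vector $W$, we write $Q(W;B):=\sup_x\Pb(W\in x+B)$. For a box $B$, a horizon $N\ge1$ and a time $t\in\Z$, we define
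\begin{align*}
L_t^-(B,N)&:=\#\{j:\ t-N\le j\le t,\ S_j-S_t\in B\},\\
L_t^+(B,N)&:=\#\{j:\ t\le j\le t+N,\ S_j-S_t\in B\},\\
L_t(B,N)&:=\#\{j:\ |j-t|\le N,\ S_j-S_t\in B\}.
\end{align*}
These variables are jointly stationary in $t$. The first is measurable with respect to $\sigma(X_i,i\le t)$, and the second with respect to $\sigma(X_i,i>t)$. For an integer $r\ge1$, we put $\kappa_r:=5(2r+1)^d$.

\subsection{Comparing the Past and the Future}

Our first lemma says that enlarging the box, doubling the horizon and counting in both time directions increases the occupation time only by a tight factor. It uses stationarity alone. Counting arguments of this kind go back to Kesten \cite{Kesten} and are also used in \cite{Conze,Schmidt98}.

\begin{lemma}\label{lem:count}
For every box $B$, all integers $N,r\ge1$, every $\lambda>0$ and either choice of sign,
\[
\Pb\bigl(L_0(rB,2N)>\lambda L_0^\pm(B,N)\bigr)\le\kappa_r/\lambda .
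\]
\end{lemma}

Thus the past and the future give the same order of magnitude. Since they are also nearly independent, this order of magnitude is nearly deterministic.

\begin{lemma}\label{lem:amplify}
Let $B$ be a box, let $1\le k\le N$ and $r\ge2$ be integers, and suppose that $\Pb(L_0^-(B,N)\le m)\ge1/2$. Then, for every $\lambda>0$,
\[
\Pb\bigl(L_0(rB,2N)>\lambda^2m\bigr)\le2\alpha(k)+2\,\Pb(S_k\notin B)+3\kappa_r/\lambda .
\]
\end{lemma}

\subsection{Passing to a Smaller Scale}

Let $B'$ be a box that captures the displacement over $T$ steps, and let $B$ be a much smaller box. The last $T$ steps contribute at most $T$ visits to the small box around the current position. The earlier path is almost independent of these steps. Hence only a fraction of about $Q(S_T;B)$ of its visits to the large box fall into the small one.

\begin{lemma}\label{lem:descent}
Let $B,B'$ be boxes with $B\subset\rho B'$ for an integer $\rho\ge1$. Let $T,N,k\ge1$, and suppose that $\Pb(S_T\in b+B')\ge9/10$ for some $b\in\R^d$. Put
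\[
\delta:=Q(S_T;B)+\alpha(k)+\Pb(S_k\notin B),\qquad c_*:=40\cdot7^d .
\]
Then, with probability at least $8/10$,
\[
L_T^-(B,N)\le T+c_*\delta\,L_T^-\bigl((\rho+2)B',N\bigr).
\]
\end{lemma}

We apply Lemmas~\ref{lem:amplify} and \ref{lem:descent} alternately, starting from a scale that exceeds the horizon. The first lemma restores the probability that the second one uses up. This leads to the following criterion.

\begin{proposition}\label{prop:criterion}
Suppose that there are an integer $\rho\ge1$, boxes $B_T$ and vectors $b_T$, defined for all large integers $T$, with the following properties.
\begin{itemize}
\item[(B1)] $\Pb(S_T\in b_T+B_T)\ge9/10$, and $B_T\subset\rho B_{T'}$ whenever $T\le T'$.
\item[(B2)] Every bounded set is contained in $B_T$ for all large $T$.
\item[(B3)] $\displaystyle\inf_{K\ge2}\ \limsup_{T\to\infty}\,K\,Q(S_{KT};B_T)=0$, where $K$ runs over the integers.
\end{itemize}
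Then $|S_n|\to\infty$ almost surely as $|n|\to\infty$, and the family $(\cL(B_T)/T)_T$ is tight.
\end{proposition}

\subsection{The Choice of the Boxes}

Without moments there is no covariance matrix from which to read off the shape of the boxes, and this shape may change with $T$. We choose it from quantiles of the projections of the symmetrized walk. The dimension enters through the exponent $3/2$ in the next result.

\begin{proposition}\label{prop:boxes}
Let $d=3$ and $\cD=\{0\}$. Then there are boxes $B_T$ that satisfy (B1) with $\rho=3$, and have the following properties.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ and all large $T$, the box $B_T$ contains the ball of radius $T^{1/2-\varepsilon}$ around the origin.
\item[(ii)] There is an absolute constant $C$ such that $\limsup_{T\to\infty}Q(S_{KT};B_T)\le CK^{-3/2}$ for every integer $K\ge2$.
\end{itemize}
\end{proposition}

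Part (ii) is a concentration bound of the type proved by Hal\'asz \cite{Halasz} for independent summands. Our proof adapts his Fourier approach and a selection of well-separated vectors as in Tao and Vu \cite{TaoVu}.

\subsection{Proof of Theorem \ref{thm:main}}

Choose three vectors that are linearly independent modulo $\cD$, and let $M$ be the $3\times d$ matrix with these rows. The sequence $(MX_i)$ is stationary and strongly mixing, and it has no nonzero degenerate direction. Since $|MS_n|\le\|M\|\,|S_n|$, it suffices to prove the theorem for this sequence. We may therefore assume that $d=3$ and $\cD=\{0\}$.

The boxes of Proposition~\ref{prop:boxes} satisfy (B1)--(B3), so Proposition~\ref{prop:criterion} gives transience. Now put $T=\lceil R^{2+\varepsilon/2}\rceil$. By (i), we have $\cL(R)\le\cL(B_T)$ for large $R$. The variables $\cL(B_T)/T$ are tight and $R^{2+\varepsilon}/T\to\infty$, which proves the second assertion. \qed

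\section{Extensions}\label{sec:ext}

\subsection{Heavy Tails and Sharp Occupation Times}

Proposition~\ref{prop:criterion} holds in every dimension. It applies in particular to walks that are attracted to a stable law of index $\gamma<d$.

\begin{theorem}\label{thm:stable}
Let $(X_i)_{i\in\Z}$ be strictly stationary and strongly mixing. Let $(a_n)$ be positive, nondecreasing and regularly varying with index $1/\gamma$, where $0<\gamma<d$. Suppose that $(S_n-b_n)/a_n$ converges in distribution to a law with a bounded density $p$ on $\R^d$. Then the walk is transient, and $(\cL(a_n)/n)_{n\ge1}$ is tight.
\end{theorem}

\begin{proof}
Choose $R\ge1$ such that the limit law gives mass greater than $9/10$ to $[-R,R]^d$, and put $B_T=Ra_T[-1,1]^d$. Then (B1) holds with $\rho=1$ for large $T$, and (B2) is clear. The limiting distribution function is continuous, so the convergence is uniform over axis-parallel rectangles. Since $a_T/a_{KT}\to K^{-1/\gamma}$, we obtain
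\[
\limsup_{T\to\infty}Q(S_{KT};B_T)\le\|p\|_\infty(2R)^dK^{-d/\gamma}.
\]
This gives (B3), and Proposition~\ref{prop:criterion} applies.
\end{proof}

For example, suppose that $d\ge3$ and that $S_n/\sqrt n$ has a non-degenerate normal limit. Then $\cL(R)/R^2$, $R\ge1$, is tight, so the $\varepsilon$ in Theorem~\ref{thm:main} can be dropped. In the opposite direction, if $d=1$, $b_n=0$ and $\gamma>1$, then $S_n/n\to0$ in probability, and the walk is recurrent by \cite{Dekking,Schmidt84}.

\subsection{The Range of the Walk}

For lattice walks, Theorem~\ref{thm:main} shows that the number of distinct sites visited grows linearly.

\begin{corollary}
Let $(X_i)_{i\in\Z}$ be strictly stationary and strongly mixing, with values in $\Z^d$ and $d_*\ge3$. Then, almost surely,
\[
\frac1n\,\#\{S_1,\dots,S_n\}\longrightarrow\Pb(S_j\ne0\text{ for all }j\ge1)>0 .
\]
\end{corollary}

\begin{proof}
The convergence is the Kesten--Spitzer--Whitman theorem; see Appendix~\ref{app:aux}. Suppose that the limit is zero. By stationarity, almost surely every time $t$ is then followed by a time $j>t$ with $S_j=S_t$. The origin is thus visited infinitely often, contrary to Theorem~\ref{thm:main}.
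\end{proof}

\subsection{The Role of the Assumptions}

The planar simple random walk shows that $d_*\ge3$ cannot be weakened. The following standard example shows that a trivial tail $\sigma$-field cannot replace strong mixing.

\begin{example}
Let $(W_n)_{n\in\Z}$ and $(U_n)_{n\in\Z}$ be independent two-sided simple random walks in $\Z^d$ and $\Z$, and put $S_n=W_{U_n}$. The increments are a finite-valued factor of the $T,T^{-1}$ transformation, which has the Kolmogorov property by Meilijson \cite{Meilijson}. Hence their tail $\sigma$-field is trivial. Since $|U_n|\to\infty$ in probability, we have $d_*=d$. But $S_n=0$ whenever $U_n=0$, so the walk is recurrent in every dimension.
\end{example}

Each step of our induction loses a constant factor. For this reason Theorem~\ref{thm:stable} excludes the critical case $\gamma=d$, in which recurrence depends on the slowly varying part of $a_n$. We do not settle that case.

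\appendix

\section{Proofs}\label{app:proofs}

For a box $B=A[-1,1]^d$, we call the sets $A(z+[0,1)^d)$, $z\in\Z^d$, the \emph{cells} of $B$. They partition $\R^d$, and the difference of two points in the same cell lies in $B$.

\subsection{Comparing the Past and the Future}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We partition $\Z\times\R^d$ into the sets
\[
\Gamma_{i,z}=\{iN+1,\dots,(i+1)N\}\times A(z+[0,1)^d),\qquad i\in\Z,\ z\in\Z^d .
\]
Let $n_{i,z}$ be the number of times $t$ with $(t,S_t)\in\Gamma_{i,z}$, and put
\[
n_{i,z}^*:=\sum_{|i'-i|\le2}\ \sum_{\|z'-z\|_\infty\le r}n_{i',z'} .
\]
This sum has $\kappa_r$ terms.

Let $t$ be the $p$-th smallest time with $(t,S_t)\in\Gamma_{i,z}$. Then $L_t^-(B,N)\ge p$ and $L_t(rB,2N)\le n^*_{i,z}$. Call $t$ \emph{bad} if $L_t(rB,2N)>\lambda L_t^-(B,N)$. A bad time has $p<n^*_{i,z}/\lambda$, so $\Gamma_{i,z}$ accounts for at most $n^*_{i,z}/\lambda$ bad times. For $I\ge1$, the number of bad times in $\{1,\dots,IN\}$ is therefore at most
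\[
\frac1\lambda\sum_{i=0}^{I-1}\sum_zn^*_{i,z}\le\frac{\kappa_r}\lambda\,(I+4)N .
\]
We take expectations, use stationarity, divide by $IN$ and let $I\to\infty$. This proves the claim for $L^-$. For $L^+$, we order the times in each $\Gamma_{i,z}$ decreasingly instead.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:amplify}]
Put $E=\{L_0^-(B,N)\le m\}$ and $F=\{L_k^+(B,N)>\lambda m\}$. Since $k\le N$, on the event $\{S_k\in B\}$ we have
\[
L_k^+(B,N)\le L_0(2B,2N).
\]
Hence Lemma~\ref{lem:count} gives $\Pb(E\cap F)\le\Pb(S_k\notin B)+\kappa_2/\lambda$. On the other hand, $E\in\sigma(X_i,i\le0)$ and $F\in\sigma(X_i,i>k)$, so
\[
\Pb(E\cap F)\ge\tfrac12\Pb(F)-\alpha(k).
\]
By stationarity, it follows that
\[
\Pb\bigl(L_0^+(B,N)>\lambda m\bigr)\le2\alpha(k)+2\,\Pb(S_k\notin B)+2\kappa_2/\lambda .
\]
By Lemma~\ref{lem:count} again, $L_0(rB,2N)\le\lambda L_0^+(B,N)$ outside an event of probability at most $\kappa_r/\lambda$. Since $\kappa_2\le\kappa_r$, the claim follows.
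\end{proof}

\subsection{Passing to a Smaller Scale}

\begin{proof}[Proof of Lemma \ref{lem:descent}]
Define
\[
J:=\{j:\ T-N\le j\le0,\ S_j\in b+(\rho+1)B'\},\qquad \nu:=\frac1{\#J}\sum_{j\in J}\delta_{S_j},
\]
where $\delta_x$ is the point mass at $x$, and $\nu:=0$ if $J$ is empty. The random measure $\nu$ has mass at most one and is measurable with respect to $\sigma(X_i,i\le0)$.

Suppose that $S_T\in b+B'$. Then $S_T+B\subset b+(\rho+1)B'$, so every $j\le0$ that is counted in $L_T^-(B,N)$ belongs to $J$. Moreover, every $j\in J$ satisfies $S_j-S_T\in(\rho+2)B'$. At most $T$ of the counted indices are positive. Hence, with probability at least $9/10$,
\begin{equation}\label{eq:split}
L_T^-(B,N)\le T+\nu(S_T+B)\,L_T^-\bigl((\rho+2)B',N\bigr).
\end{equation}
We will show that
\begin{equation}\label{eq:nu}
\E\,\nu(S_T+B)\le4\cdot7^d\,\delta .
\end{equation}
By Markov's inequality, we then have $\nu(S_T+B)\le c_*\delta$ with probability at least $9/10$. Together with \eqref{eq:split}, this proves the lemma.

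To prove \eqref{eq:nu}, put $Z:=S_{T+k}-S_k$. This vector has the same law as $S_T$ and is measurable with respect to $\sigma(X_i,i>k)$. We have
\[
S_T-Z=S_k-(S_{T+k}-S_T).
\]
Thus $S_T+B\subset Z+3B$ outside an event of probability at most $2\,\Pb(S_k\notin B)$. Let $(C_z)$ be the cells of $B$. Put $\nu_z:=\nu(C_z)$, and let $g_z$ be the indicator of the event that $C_z$ meets $Z+3B$. Then
\begin{equation}\label{eq:bilinear}
\E\,\nu(S_T+B)\le2\,\Pb(S_k\notin B)+\sum_z\E(\nu_zg_z).
\end{equation}
We have $\sum_z\nu_z\le1$ and $\sum_zg_z\le7^d$. The set $C_z+3B$ is covered by $4^d$ translates of $B$, so $\E g_z\le4^dQ(S_T;B)$.

The number of relevant cells need not be bounded, so we estimate all covariances at once. This is an elementary case of the Hilbert space covariance inequality of Dehling and Philipp \cite{DP}. For any fixed signs $s_z\in\{-1,1\}$, inequality \eqref{eq:cov} below gives
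\[
\operatorname{Cov}\Bigl(\sum_zs_z\nu_z,\ \sum_zs_zg_z\Bigr)\le4\cdot7^d\,\alpha(k).
\]
Averaging over independent uniform signs, we obtain $\sum_z\operatorname{Cov}(\nu_z,g_z)\le4\cdot7^d\alpha(k)$. All series involved converge absolutely. Consequently,
\[
\sum_z\E(\nu_zg_z)\le4^dQ(S_T;B)+4\cdot7^d\alpha(k).
\]
Inserting this into \eqref{eq:bilinear} proves \eqref{eq:nu}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Put $r:=\rho+2$ and $\lambda_0:=30\kappa_r$. We choose the remaining parameters in the order $K$, $k_0$, $T_1$. By (B3), there is an integer $K\ge2$ with
\[
\limsup_{T\to\infty}Q(S_{KT};B_T)<\frac1{4c_*\lambda_0^2K}.
\]
By strong mixing and (B2), there are then $k_0$ and $T_1$ such that, for all $T\ge T_1$,
\begin{equation}\label{eq:delta}
\delta_T:=Q(S_{KT};B_T)+\alpha(k_0)+\Pb(S_{k_0}\notin B_T)\le\frac1{2c_*\lambda_0^2K}.
\end{equation}
In particular, $\alpha(k_0)+\Pb(S_{k_0}\notin B_T)\le1/20$ for $T\ge T_1$. None of these choices depends on a horizon $N$.

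We claim that
\begin{equation}\label{eq:median}
\Pb\bigl(L_0^-(B_T,N)\le2KT\bigr)\ge\tfrac12\qquad\text{for all }T\ge T_1\text{ and }N\ge k_0 .
\end{equation}
Fix $N$. The claim is trivial when $2KT\ge N+1$. By backward induction, it therefore suffices to deduce the claim for $T$ from the claim for $KT$.

Assume \eqref{eq:median} for $KT$. Lemma~\ref{lem:amplify} with $m=2K^2T$, and stationarity, give
\[
\Pb\bigl(L_{KT}(rB_{KT},2N)>2\lambda_0^2K^2T\bigr)\le\frac1{10}+\frac{3\kappa_r}{\lambda_0}=\frac2{10}.
\]
By (B1), Lemma~\ref{lem:descent} applies to $B=B_T$ and $B'=B_{KT}$, with $KT$ in place of $T$. Combining the two lemmas and using \eqref{eq:delta}, we find that, with probability at least $6/10$,
\[
L^-_{KT}(B_T,N)\le KT+c_*\delta_T\cdot2\lambda_0^2K^2T\le2KT .
\]
By stationarity, this proves \eqref{eq:median} for $T$.

Now apply Lemma~\ref{lem:amplify} to \eqref{eq:median}, with $r=2$ and arbitrary $k$ and $\lambda$, and let $N\to\infty$. We obtain
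\[
\Pb\bigl(\cL(B_T)>2K\lambda^2T\bigr)\le2\alpha(k)+2\,\Pb(S_k\notin B_T)+3\kappa_2/\lambda\qquad(T\ge T_1).
\]
Letting first $T\to\infty$ and then $k\to\infty$ yields
\begin{equation}\label{eq:tight}
\limsup_{T\to\infty}\Pb\bigl(\cL(B_T)>2K\lambda^2T\bigr)\le3\kappa_2/\lambda .
\end{equation}
By (B2), this implies $\Pb(\cL(R)=\infty)\le3\kappa_2/\lambda$ for all $R$ and $\lambda$. Hence every ball is visited only finitely often, almost surely. In particular, each $\cL(B_T)$ is almost surely finite, and tightness follows from \eqref{eq:tight}.
\end{proof}

\subsection{The Choice of the Boxes}

Let $\varphi_n(\xi):=\E e^{i\ip{\xi}{S_n}}$, so that $|\varphi_n|^2$ is the characteristic function of $Y_n$. We begin with a standard blocking estimate; compare \cite[Chapter 18]{IL}. Put
\[
\omega(\xi):=\inf_{k\ge1}\Bigl\{16\,\alpha(k)+2\,\E\bigl|e^{i\ip{\xi}{S_k}}-1\bigr|\Bigr\}.
\]
By strong mixing and dominated convergence, $\omega(\xi)\to0$ as $\xi\to0$.

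\begin{lemma}\label{lem:product}
For all integers $K,n\ge1$ and $M\ge Kn$, and all $\xi$,
\[
|\varphi_M(\xi)|\le|\varphi_n(\xi)|^K+K\omega(\xi).
\]
\end{lemma}

\begin{proof}
For integers $a,b\ge0$ and $k\ge1$, we have
\[
S_{a+b}=S_a+(S_{a+k+b}-S_{a+k})+(S_{a+k}-S_a)-(S_{a+b+k}-S_{a+b}).
\]
Each of the last two brackets has the law of $S_k$. The first two summands depend on blocks of increments that are separated by a gap of length $k$. Hence \eqref{eq:cov} gives $|\varphi_{a+b}-\varphi_a\varphi_b|\le\omega$. In particular, $|\varphi_{n+b}|\le|\varphi_n||\varphi_b|+\omega$. We apply this inequality $K$ times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boxes}]
Put $\eta:=1/30$, and define
\[
D_T:=\bigl\{\xi\in\R^3:\ \Pb(|\ip{\xi}{Y_n}|>1)\le\eta\ \text{ for all }1\le n\le T\bigr\},\qquad r_T:=\sup_{\xi\in D_T}|\xi| .
\]
Each $D_T$ is a symmetric, star-shaped neighborhood of the origin. It is closed by Fatou's lemma. The sets $D_T$ decrease in $T$.

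\emph{Step 1: the sets $D_T$ shrink.}
For each $K$, choose $s_K>0$ such that $K\omega(\xi)\le1/4$ whenever $|\xi|\le s_K$. Let $\xi\in D_{KT}$ with $|\xi|\le s_K$, and let $|t|\le1/2$. Then
\[
|\varphi_{KT}(t\xi)|^2=\E\cos(t\ip{\xi}{Y_{KT}})\ge1-\tfrac18-2\eta\ge\tfrac34 .
\]
Lemma~\ref{lem:product} gives $|\varphi_n(t\xi)|^K\ge1/2$ for all $n\le T$. Using $1-x\le-\log x$, we conclude that
\begin{equation}\label{eq:improve}
1-|\varphi_n(t\xi)|^2\le2/K\qquad(n\le T,\ |t|\le1/2).
\end{equation}

Suppose that $\xi$ belongs to every $D_T$. For each $K$, inequality \eqref{eq:improve} applies to a small positive multiple of $\xi$, with arbitrary $T$. Hence $\sup_n(1-|\varphi_n(t\xi)|^2)\to0$ as $t\to0$. By \eqref{eq:levy}, the sequence $(\ip{\xi}{Y_n})$ is tight, so $\xi=0$. Since the sets $D_T$ are closed, star-shaped and decreasing, compactness of spheres now gives $r_T\to0$.

Next, fix $K$ so large that $j:=\lfloor\sqrt{\eta K}/2\rfloor\ge1$. For large $T$, every $\xi\in D_{KT}$ satisfies $|\xi|\le s_K$. From \eqref{eq:improve} and $1-\cos jx\le j^2(1-\cos x)$, we obtain
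\[
1-|\varphi_n(s\xi)|^2\le2j^2/K\qquad(n\le T,\ |s|\le j/2).
\]
By \eqref{eq:levy}, this implies $\Pb(|\ip{\xi}{Y_n}|>4/j)\le4j^2/K\le\eta$ for $n\le T$. In other words, $(j/4)\xi\in D_T$. Thus $r_{KT}\le(4/j)\,r_T$ for all large $T$. Since $j$ is of order $\sqrt K$, the number $K$ can be taken arbitrarily large, and $r_T$ is nonincreasing, it follows that
\begin{equation}\label{eq:rate}
r_T\le T^{-1/2+\varepsilon}\qquad\text{for every }\varepsilon>0\text{ and all large }T .
\end{equation}

\emph{Step 2: definition of the boxes.}
For large $T$, the set $D_T$ is compact. As in Auerbach's lemma, we choose $\xi_1,\xi_2,\xi_3\in D_T$ that maximize $|\det(\xi_1,\xi_2,\xi_3)|$. The maximum is positive. By Cramer's rule,
\begin{equation}\label{eq:auerbach}
D_T\subset\{t_1\xi_1+t_2\xi_2+t_3\xi_3:\ \|t\|_\infty\le1\}.
\end{equation}
We define
\[
B_T:=\{x\in\R^3:\ |\ip{\xi_i}{x}|\le1\text{ for }i=1,2,3\}.
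\]
This box contains the ball of radius $1/r_T$, so (i) follows from \eqref{eq:rate}.

We have $\Pb(Y_T\in B_T)\ge1-3\eta=9/10$. Conditioning on $S_T'$ produces a vector $b_T$ with $\Pb(S_T\in b_T+B_T)\ge9/10$. If $T'\ge T$, the three vectors that define $B_{T'}$ lie in $D_T$. By \eqref{eq:auerbach}, their inner products with any $x\in B_T$ are at most $3$ in absolute value. Hence $B_T\subset3B_{T'}$, and (B1) holds.

\emph{Step 3: the concentration bound.}
Fix a large $T$. Write
\[
\xi(t):=\sum_{i=1}^3t_i\xi_i,\qquad \tilde Y_n:=(\ip{\xi_i}{Y_n})_{i=1}^3,\qquad f(t):=\max_{1\le n\le T}\E\bigl(1-\cos\ip{t}{\tilde Y_n}\bigr).
\]
We have $|\varphi_n(\xi(t))|^K\le\exp\bigl(-\frac K2(1-|\varphi_n(\xi(t))|^2)\bigr)$. We apply Esseen's inequality \eqref{eq:esseen} to the vector $(\ip{\xi_i}{S_{KT}})_{i=1}^3$, and then Lemma~\ref{lem:product} with the best $n\le T$ for each $t$. This gives
\begin{equation}\label{eq:Q}
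Q(S_{KT};B_T)\le C\int_{[-1,1]^3}e^{-Kf(t)/2}\,dt+CK\sup_{|\xi|\le3r_T}\omega(\xi).
\end{equation}
Here and below, $C$ denotes absolute constants. The last term tends to zero as $T\to\infty$. It remains to bound the integral by $CK^{-3/2}$, uniformly in $T$.

Put $h:=1/(2\sqrt3)$. A unit vector $u$ satisfies $\|u/h\|_\infty\ge2$, so $\xi(u/h)\notin D_T$ by \eqref{eq:auerbach}. Hence there is an $n\le T$ with $\Pb(|\ip{u}{\tilde Y_n}|>h)>\eta$. Taking $u$ orthogonal to a given proper subspace $H\subset\R^3$, we see that there is a least $n(H)\le T$ with
\[
\Pb\bigl(\operatorname{dist}(\tilde Y_{n(H)},H)>h\bigr)>\eta .
\]
We construct random vectors $V_1,V_2,V_3$ successively. Given $V_1,\dots,V_{l-1}$, let $H$ be their span, with $H=\{0\}$ for $l=1$. We draw $V_l$ from the law of $\tilde Y_{n(H)}$ conditioned on having distance greater than $h$ from $H$. The conditioning event has probability greater than $\eta$, so
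\[
\E\bigl(1-\cos\ip{t}{V_l}\bigr)\le f(t)/\eta\qquad(l=1,2,3).
\]
With $\beta:=K\eta/6$, Jensen's inequality yields
\begin{equation}\label{eq:jensen}
e^{-Kf(t)/2}\le\E\prod_{l=1}^3\exp\bigl(-\beta(1-\cos\ip{t}{V_l})\bigr).
\end{equation}

Fix $V_1,V_2,V_3$, and let $(y_1,y_2,y_3)$ be the coordinates of $t$ in the orthonormal basis obtained from these vectors by the Gram--Schmidt procedure. Then
\[
\ip{t}{V_l}=v_ly_l+(\text{a linear function of }y_1,\dots,y_{l-1}),\qquad v_l>h .
\]
The cube $[-1,1]^3$ is contained in $\{\max_l|y_l|\le\sqrt3\}$. For all $v>h$ and $c\in\R$, periodicity and the bound $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$ give
\[
\int_{-\sqrt3}^{\sqrt3}e^{-\beta(1-\cos(vy+c))}\,dy\le\frac1v\Bigl(\frac{\sqrt3\,v}\pi+1\Bigr)\int_{-\pi}^\pi e^{-2\beta x^2/\pi^2}\,dx\le C\beta^{-1/2}.
\]
We integrate the product in \eqref{eq:jensen} over $y_3$, $y_2$ and $y_1$, in this order, and then take expectations. The integral in \eqref{eq:Q} is thus at most $C\beta^{-3/2}\le CK^{-3/2}$, which proves (ii).
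\end{proof}

\subsection{Proofs of Corollaries \ref{cor:structure} and \ref{cor:polya}}

We first record the known description of the degenerate directions.

\begin{lemma}\label{lem:degenerate}
For every $\xi\in\cD$, there are a constant $c$ and a real random variable $g$ such that, almost surely,
\[
\ip{\xi}{S_n}=cn+g\circ\theta^n-g\qquad(n\in\Z).
\]
\end{lemma}

\begin{proof}
Let $m_n$ be a median of $\ip{\xi}{S_n}$. By the weak symmetrization inequality, the sequence $(\ip{\xi}{S_n}-m_n)_{n\ge1}$ is tight. Choose $x$ such that $\Pb(|\ip{\xi}{S_n}-m_n|>x)<1/3$ for all $n\ge1$. By stationarity, the projections of $S_{n+n'}$, $S_n$ and $S_{n+n'}-S_n$ are all within $x$ of $m_{n+n'}$, $m_n$ and $m_{n'}$, respectively, with positive probability. Hence $|m_{n+n'}-m_n-m_{n'}|\le3x$. By Fekete's lemma, there is a $c$ with $|m_n-cn|\le3x$ for all $n\ge1$. The partial sums of $\ip{\xi}{X_n}-c$ are therefore tight, and Theorem~\ref{thm:aux}(b) applies.
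\end{proof}

Let $\Pi$ be the orthogonal projection onto $\cD^\perp$, which has rank $d_*$. If $c=0$ for every $\xi\in\cD$, then Lemma~\ref{lem:degenerate}, applied to an orthonormal basis of $\cD$, gives \eqref{eq:cob}.

\begin{proof}[Proof of Corollary \ref{cor:structure}]
By Theorem~\ref{thm:main}, we have $d_*\le2$. Suppose that $c\ne0$ for some $\xi\in\cD$. For every $R>0$,
\[
\sum_{n\ge1}\Pb(|cn+g\circ\theta^n|\le R)=\sum_{n\ge1}\Pb(|cn+g|\le R)\le2R/|c|+1 .
\]
The Borel--Cantelli lemma gives $|\ip{\xi}{S_n}|\to\infty$ almost surely, contrary to recurrence. Hence $c=0$ for all $\xi\in\cD$, and \eqref{eq:cob} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:polya}]
If $d_*\ge3$, the walk is transient by Theorem~\ref{thm:main}. Let $d_*\le2$. Since $S_n/\sqrt n$ is tight, we have $c=0$ for all $\xi\in\cD$, so \eqref{eq:cob} holds. The walk $(\Pi S_n)$ lies in a plane and satisfies the central limit theorem. It is recurrent by Theorem~\ref{thm:aux}(c). By Theorem~\ref{thm:aux}(a), the walk $(S_n)$ is recurrent as well.
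\end{proof}

\subsection{Auxiliary Results from the Literature}\label{app:aux}

The proofs of Theorems~\ref{thm:main} and \ref{thm:stable} use only the following three standard inequalities.

Let $U$ and $V$ be bounded real random variables, measurable with respect to $\sigma(X_i,i\le t)$ and $\sigma(X_i,i\ge t+k)$, respectively. Then
\begin{equation}\label{eq:cov}
|\E(UV)-\E U\,\E V|\le4\,\alpha(k)\,\|U\|_\infty\|V\|_\infty ;
\end{equation}
see \cite[Theorem 17.2.1]{IL}. For complex variables, the same holds with $16$ in place of $4$.

If a symmetric real random variable $W$ has characteristic function $\chi$, then L\'evy's truncation inequality states that
\begin{equation}\label{eq:levy}
\Pb(|W|>2/u)\le\frac1u\int_{-u}^u(1-\chi(s))\,ds\qquad(u>0).
\end{equation}

If $W$ is a random vector in $\R^d$, then Esseen's inequality \cite{Esseen} states that
\begin{equation}\label{eq:esseen}
Q(W;[-1,1]^d)\le C_d\int_{[-1,1]^d}\bigl|\E e^{i\ip{t}{W}}\bigr|\,dt .
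\end{equation}
It follows by testing against a product of Fej\'er kernels.

The corollaries also use the following facts about stationary walks.

\begin{theorem}\label{thm:aux}
Let $(X_i)_{i\in\Z}$ be a strictly stationary, ergodic sequence in $\R^d$.
\begin{itemize}
\item[(a)] The walk is either recurrent or transient. Its type does not change if $G\circ\theta^n-G\circ\theta^{n-1}$ is added to $X_n$, for any random vector $G$. See \cite{Berbee81,Schmidt77,Schmidt06}.
\item[(b)] Let $u$ be a real random variable such that the sums $\sum_{j=1}^nu\circ\theta^j$, $n\ge1$, are tight. Then $u\circ\theta=g\circ\theta-g$ almost surely, for some real random variable $g$. See \cite{Schmidt77,Bradley95}.
\item[(c)] If $d=2$ and $S_n/\sqrt n$ converges in distribution to a centered, possibly degenerate, normal law, then the walk is recurrent. See \cite{Conze,Schmidt98,Schmidt06}.
\item[(d)] If the increments take values in $\Z^d$, then $n^{-1}\#\{S_1,\dots,S_n\}$ converges almost surely to $\Pb(S_j\ne0\text{ for all }j\ge1)$. This is the Kesten--Spitzer--Whitman theorem; see \cite[Section 4]{Spitzer}.
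\end{itemize}
\end{theorem}

\end{document}
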